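# Undecidability of Asymptotic Monadic Second-Order Logic over infinite words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asymptotic monadic second-order logic (AMSO) is a quantitative extension of MSO over infinite words whose positions carry integer weights. Blumensath, Carton and Colcombet introduced it as a weaker alternative to MSO+U, and left open whether satisfiability is decidable, both for AMSO and for its weak variant WAMSO. We answer both questions negatively. Satisfiability is already undecidable for first-order formulas preceded by four number quantifiers, and for full AMSO it is many-one equivalent to the theory of second-order arithmetic. The proofs show that asymptotic comparisons of weights can enforce exact constraints on the difference between the lengths of intervals. The same construction shows that it is undecidable whether an automatic graph has cliques of every finite size.

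## 1 Introduction

*Monadic second-order logic* (MSO) over infinite words is decidable [7], but it is purely qualitative. It can state that each request is eventually served, but not that the waiting times are bounded. The best-known remedy is MSO+U [4], which adds a quantifier asserting that a formula holds for arbitrarily large finite sets. Its weak fragment is decidable [5], whereas the full logic was proved undecidable by Bojańczyk, Parys and Toruńczyk [6].

*Asymptotic MSO* (AMSO) was proposed by Blumensath, Carton and Colcombet [2] to isolate the asymptotic part of MSO+U. Its quantities are *weights*, which come with the word and can only be compared with number variables. Existential variables serve as upper bounds and universal ones as lower bounds, so no sentence can test whether two weights are equal. Satisfiability was left open in [2], where the problem for the weak variant WAMSO is shown to be equivalent to a kind of tiling problem.

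Blumensath, Colcombet and Parys [3] later proved decidability for sentences $\exists t\,\forall s\,\exists r\,\psi$ in which $\psi$ has no number quantifiers and $s,r$ occur only in subformulas $s<f(x)\le r$. The undecidability proof of [6] does not apply to AMSO: it quantifies over new sequences of numbers, while the weights of a word are fixed. To the best of our knowledge, satisfiability has remained open for both AMSO and WAMSO.

In this paper, we prove that both problems are undecidable. Four number quantifiers in front of a first-order formula suffice. For full AMSO we determine the exact degree of the problem, which is that of second-order arithmetic. We also settle a question raised by Barceló, Figueira and Morvan [1]: it is undecidable whether an automatic graph has arbitrarily large cliques. In contrast, the existence of an infinite clique is decidable [12].

Our proofs rely on length constraints similar to those of Bozzelli and Peron [8]. They show that the interval temporal logic HS, which is decidable over traces, becomes undecidable when it can constrain the *difference between the lengths* of two intervals. Their reductions use two kinds of constraints. Difference $0$ between adjacent intervals aligns consecutive configurations of a machine. A non-local progression, for which they draw on [9], requires a code of length $n$ to be followed somewhere later by a code of length $n+1$.

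We show that AMSO, which has no access to lengths, can impose both kinds of constraints on enough intervals. As in [6], an interval is viewed as a vector of weights whose dimension must be preserved. Approximate comparisons preserve the dimension only when the weights are far apart, and no formula can require this of a given vector. The new ingredient is a way to force such vectors to exist in every dimension. We list vectors in the order of a binary counter, where a threshold on the weights suffices to connect a vector to its extensions.

## 2 Preliminaries

The symbols $[a,b]$ and $(a,b]$ denote intervals of natural numbers, and *almost all* means all but finitely many. A *weighted word* over a finite alphabet $\Sigma$ is a pair $(w,f)$, where $w$ is a finite or infinite word over $\Sigma$ and $f$ assigns a natural number, its *weight*, to each position.

### 2.1 Asymptotic logics

We use position variables $x,y,\ldots$, set variables $Y,Y',\ldots$, and number variables $r,s,\ldots$ ranging over $\mathbb N$. The formulas of AMSO [2] are given by

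$$\varphi ::= a(x)\mid x<y\mid x\in Y\mid f(x)\le r\mid\neg\varphi\mid\varphi\wedge\varphi\mid\exists x\,\varphi\mid\exists Y\varphi\mid\exists r\,\varphi$$

with $a\in\Sigma$ and the evident semantics. There is one restriction: in $\exists r\,\varphi$, the atoms $f(x)\le r$ must occur *positively* in $\varphi$, that is, under an even number of negations. Hence a witness for $r$ can always be increased. Dually, in $\forall s\,\varphi$ the atoms $f(x)\le s$ occur negatively.

In WAMSO, set variables range over finite sets. The common fragment without set variables is denoted by AFO. A sentence is *satisfiable* if it holds in some infinite weighted word. Note that "for almost all positions" and "for infinitely many positions" are first-order expressible.

**Rescalings.** Given natural numbers $t_0<t_1<\cdots$, let $g(x)=\min\{i\mid f(x)\le t_i\}$. We call $(w,g)$ a *rescaling* of $(w,f)$.

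A formula $\psi(s,r,s',r')$ without number quantifiers is *polarized* if its atoms involving $r,r'$ occur positively and those involving $s,s'$ occur negatively. For $a<b$, the *instance $(a,b)$* of $\psi$ is $\psi(a,a+1,b,b+1)$. The following normalization, proved in Appendix A, is in the spirit of the passage from formulas to tilings in [2, 3].

**Lemma 2.1.** *A weighted word and its rescalings satisfy the same AMSO sentences. Moreover, if $\psi$ is polarized, then every model of $\forall s\,\exists r\,\forall s'\,\exists r'\,\psi$ has a rescaling that satisfies all instances of $\psi$.*

## 3 Difference constraints in asymptotic logic

In this section, we show that AFO can force a word to contain rectangular pictures of all widths.

Let $\Gamma$ be a finite alphabet and $\Sigma=\Gamma\cup\{\#,\triangleright\}$. A *row* is a word in $\#\Gamma^*$. Its $\Gamma$-positions are its *entries*, and their number is its *length*. All entries but the last are *inner*. A *block* consists of the symbol $\triangleright$ followed by a non-empty finite sequence of rows. The *empty block* is $\triangleright\#$.

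We only consider words that are concatenations of blocks. In formulas, rows and blocks are identified with their first positions, so quantification over them is first-order.

A *tiling system* is a triple $\mathcal T=(\Gamma,V,K)$, where $V\subseteq\Gamma\times\Gamma$ and $K$ is a set of blocks that is given by a first-order sentence and contains the empty block. A *picture of width $n$* is a block in $K$ such that:

- all its rows have length $n$;
- for any two consecutive rows and all $i\in[1,n]$, the letters of their $i$-th entries form a pair in $V$.

The $i$-th entries of the rows form the *$i$-th column*.

**Proposition 3.1.** *Given a tiling system $\mathcal T$, one can construct an AFO sentence $\varphi_{\mathcal T}=\forall s\,\exists r\,\forall s'\,\exists r'\,\psi$, with $\psi$ polarized, such that:*

1. *If $\mathcal T$ has pictures of every width, then $\varphi_{\mathcal T}$ has a model in which each block is a picture whose rows all carry the same strictly increasing sequence of positive weights.*
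2. *Every model of $\varphi_{\mathcal T}$ has a rescaling that contains, for each $n$, a picture of width $n$ whose $i$-th column has all its weights in $W_i=[4i-1,4i+1]$, for all $i\in[1,n]$.*

*In particular, $\varphi_{\mathcal T}$ is satisfiable iff $\mathcal T$ has pictures of every width.*

**Construction of the formula $\varphi_{\mathcal T}$.** A block is *$t$-high* if each of its rows has a last entry and this entry has weight greater than $t$. We write $B\lhd_t B'$ if $B$ precedes $B'$ and every block $C$ with $B<C\le B'$ is $t$-high. The relation $\lhd_t$ is transitive, and it implies $\lhd_{t'}$ for all $t'\le t$. In its first-order definition, the atoms $f(x)\le t$ occur negatively.

We use four first-order formulas in the number variables $s,r,s',r'$.

- *Order*, $\psi_{\rm ord}$: for all entries $x<y$ of the same row, if $f(y)\le s$ then $f(x)\le r$.

- *Matching*, $\psi_{\rm match}$: let $x$ be an entry of a row, and $x'$ an entry of the next row of the same block. If $f(x)\le s$, $f(x')\le s$, and all entries following $x$ or $x'$ in their respective rows have weight greater than $r$, then $(w(x),w(x'))\in V$.

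- *Persistence*, $\psi_{\rm pers}$: let $B\lhd_{r'}B'$, let $\rho$ be a row of either of these blocks, and let $\rho'$ be a row of the other. Then:
  - (i) if $\rho$ has an entry of weight at most $s'$, then $\rho'$ has an entry of weight at most $r'$;
  - (ii) for $k\in\{1,2\}$, if $\rho$ has at least $k$ entries with weight in $(r,s']$, then $\rho'$ has at least $k$ entries with weight in $(s,r']$.

- *Extension*, $\psi_{\rm ext}(B)$: if all entries of $B$ have weight at most $s$, then there is a block $B'$ with $B\lhd_{s'}B'$ such that, in each row of $B'$, the inner entries have weight at most $r$ and the last entry has weight at most $r'$.

These formulas are polarized. Indeed, in the premises, $s,s'$ occur only as upper bounds on weights and $r,r'$ only as strict lower bounds. In the conclusions, the roles are exchanged.

Let $\psi_V=\psi_{\rm ord}\wedge\psi_{\rm match}\wedge\psi_{\rm pers}$. Let $\psi_K$ state that the word is an infinite concatenation of blocks in $K$, infinitely many of which are empty. We define

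$$\varphi_{\mathcal T}\;=\;\forall s\,\exists r\,\forall s'\,\exists r'\;\bigl(\psi_K\wedge\psi_V\wedge\text{“}\psi_{\rm ext}(B)\text{ for almost all blocks }B\text{”}\bigr).$$

**The intended models.** Assume that there is a picture $P_m$ of each width $m$, where $P_0$ is the empty block. For $h\ge1$ and $0\le n<2^h$, let $S_n$ be the subset of $[1,h]$ such that $n=\sum_{i\in S_n}2^{h-i}$.

The *table* $T_h$ is the finite weighted word consisting of $2^h$ blocks, numbered from $0$, defined as follows. Block $n$ is a copy of $P_{|S_n|}$, and the entries of each of its rows are weighted by the elements of $S_n$ in increasing order. The positions labelled $\#$ or $\triangleright$ have weight $0$.

**Example 3.2.** The blocks of $T_3$ have the weight sets

$$\emptyset,\ \{3\},\ \{2\},\ \{2,3\},\ \{1\},\ \{1,3\},\ \{1,2\},\ \{1,2,3\}.$$

The block with set $\{1\}$ is related by $\lhd_1$ to the three blocks after it, and by $\lhd_2$ only to the next one.

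**Lemma 3.3 (Completeness).** *Let $s,s'\in\mathbb N$, $r=s$ and $r'=\max(s,s')+1$. Then $\psi_V$ holds in each table and in $T_1T_2T_3\cdots$. Moreover, if $h\ge r'$, then $\psi_{\rm ext}(B)$ holds for each block $B$ of $T_h$, with a witness in $T_h$.*

*Proof.* A $t$-high block is not empty, so its number $n$ in its table is positive, and $\max S_n>t$. By the rule for binary increment, $S_{n-1}$ and $S_n$ have the same elements below $\max S_n$. Therefore:

$$\text{if }B\lhd_tB',\text{ then the weight sets of }B\text{ and }B'\text{ have the same elements in }[1,t].\tag{1}$$

Since $s'\le r'$ and $(r,s']\subseteq(s,r']$, persistence follows from (1) with $t=r'$. The order formula holds because weights increase along rows and $r=s$.

Under the premise of $\psi_{\rm match}$, each of $x$ and $x'$ is the last entry of weight at most $s$ in its row. The two rows carry the same weights, so $x$ and $x'$ lie in the same column of a picture. Hence their letters form a pair in $V$.

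For the extension formula, let $B$ be block $n$ of $T_h$, with $S_n\subseteq[1,s]$ and $h\ge r'$. As $s<r'$, the number $n$ is divisible by $2^{h-r'+1}$. Let $B'$ be block $n+2^{h-r'}$, whose weight set is $S_n\cup\{r'\}$. For $0<j\le2^{h-r'}$, we have $\max S_{n+j}=\max S_j\ge r'>s'$. Hence $B\lhd_{s'}B'$, and $B'$ is the required witness. ∎

In an arbitrary model, the rows of a block need not have the same length. The next lemma finds a sequence of blocks along which lengths behave exactly: they differ by $0$ within a block, and by $1$ from each block of the sequence to the next.

**Lemma 3.4 (Correctness).** *Let $n\in\mathbb N$, let $(w,f)$ be a finite or infinite weighted concatenation of blocks in $K$, and let $B_0$ be an empty block of $w$. Assume that, for all $a<b\le4n+2$, the instance $(a,b)$ of $\psi_V$ holds, and so does that of $\psi_{\rm ext}(B)$ for every block $B\ge B_0$. Then $w$ contains a picture of width $n$ whose $i$-th column has all its weights in $W_i$, for all $i\in[1,n]$.*

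*Proof.* We construct blocks $B_1,\ldots,B_n$ such that, for each $m\in[1,n]$:

- (a) $B_{m-1}\lhd_{4m-1}B_m$;
- (b) every row of $B_m$ has length $m$, its $i$-th entry has weight in $W_i$, and its last entry has weight exactly $4m$.

Suppose that $B_0,\ldots,B_m$ are defined, with $m<n$. All entries of $B_m$ have weight at most $4m+1$. So the instance $(4m+1,4m+3)$ of $\psi_{\rm ext}(B_m)$ yields a block $B_{m+1}$ with $B_m\lhd_{4m+3}B_{m+1}$, which gives (a).

To prove (b), fix a row $\rho$ of $B_{m+1}$. Its inner entries have weight at most $4m+2$. Its last entry has weight greater than $4m+3$ and at most $4m+4$, hence exactly $4m+4$.

For each $i\in[0,m]$, fix a row $\rho_i$ of $B_i$. By (a) and transitivity, $B_i\lhd_{4i+3}B_{m+1}$. Thus, whenever $2\le p\le q\le4i+2$, the instance $(p-2,q)$ of persistence applies to $\rho$ and $\rho_i$. For $k\in\{1,2\}$, it gives:

> $(*)$ If one of $\rho,\rho_i$ has at least $k$ entries with weight in $[p,q]$, then the other has at least $k$ entries with weight in $[p-1,q+1]$.

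We can now locate the inner entries of $\rho$. In the last three items, $i\in[1,m]$.

- *No entry has weight at most $2$.* Otherwise, part (i) of the instance $(0,2)$ of persistence would give an entry in $\rho_0$, which has none.
- *No entry has weight $4i+2$.* Otherwise, by $(*)$, $\rho_i$ would have an entry of weight at least $4i+1$, contradicting (b) for $B_i$.
- *Some entry has weight in $W_i$.* This follows from $(*)$, since $\rho_i$ has an entry of weight $4i$.
- *At most one entry has weight in $W_i$.* Otherwise, by $(*)$, $\rho_i$ would have two entries of weight at least $4i-2$. But its inner entries have weight at most $4i-3$.

The interval $[3,4m+2]$ is the union of the sets $W_i\cup\{4i+2\}$ for $i\in[1,m]$. Hence $\rho$ has exactly one entry with weight in each of $W_1,\ldots,W_{m+1}$, and no other entry.

For entries $x<y$ of $\rho$, the instance $(f(y),f(y)+1)$ of $\psi_{\rm ord}$ gives $f(x)\le f(y)+1$. Weights from distinct sets $W_i$ differ by at least $2$, so the weights increase along $\rho$. This proves (b) and completes the construction.

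Finally, let $x$ and $x'$ be the $i$-th entries of two consecutive rows of $B_n$. Their weights are at most $4i+1$, and the entries following them in their rows have weight at least $4i+3$. The instance $(4i+1,4i+2)$ of $\psi_{\rm match}$ gives $(w(x),w(x'))\in V$. Thus $B_n$ is the required picture. ∎

*Proof of Proposition 3.1.* For Statement 1, consider $T_1T_2T_3\cdots$. It satisfies $\psi_K$. For every $r'$, almost all its blocks belong to tables $T_h$ with $h\ge r'$. By Lemma 3.3, it is a model of $\varphi_{\mathcal T}$.

For Statement 2, take the rescaling provided by Lemma 2.1 and fix $n$. There are finitely many instances $(a,b)$ with $b\le4n+2$, and for each of them $\psi_{\rm ext}(B)$ fails for only finitely many blocks $B$. By $\psi_K$, some empty block $B_0$ comes after all these exceptions, and Lemma 3.4 applies. ∎

## 4 Undecidability of AMSO

In this section, we prove the main result of the paper.

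**Theorem 4.1.**

1. *Satisfiability of AFO, and hence of WAMSO, is $\Pi^0_1$-hard. This holds even for sentences $\forall s\,\exists r\,\forall s'\,\exists r'\,\psi$ where $\psi$ has no number quantifiers.*
2. *Satisfiability of AMSO is many-one equivalent to the set of true sentences of second-order arithmetic.*

Both reductions use *bounded machines*. A bounded machine is a deterministic Turing machine that is run on an initially blank tape of exactly $n\ge1$ cells. It can detect the two ends of the tape and never leaves it, and its initial state is not halting. With several tracks, it can carry out any computation in space $O(n)$. The following standard encoding is recalled in Appendix B.

**Lemma 4.2.** *Given a bounded machine $M$, one can construct a tiling system $\mathcal T_M$ that has a picture of width $n\ge1$ iff $M$ halts on $n$ cells. In that case, the rows of any such picture list, on their first track, the successive non-halting configurations of the run.*

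**Reduction from the non-halting problem.** Given a Turing machine $N$, let $M$ be the bounded machine which, on $n$ cells, simulates $n$ steps of $N$ on the empty input. If $N$ halts within these steps, then $M$ loops, and otherwise $M$ halts. Thus $M$ halts for every $n$ iff $N$ does not halt. By Lemma 4.2 and Proposition 3.1, this is the case iff $\varphi_{\mathcal T_M}$ is satisfiable. Statement 1 of Theorem 4.1 follows.

### 4.1 AMSO and second-order arithmetic

A weighted word can be coded by a set of natural numbers, and the semantics of a given AMSO sentence can be written directly in second-order arithmetic. This gives one of the two reductions in Statement 2.

For the other, we use the normal form for analytical formulas [11, Chapter 16]. Every sentence of second-order arithmetic can be effectively turned into an equivalent one of the form

$$\chi_0\;=\;Q_1X_1\cdots Q_kX_k\;\forall a\,\exists b\;R(a,b,X_1,\ldots,X_k).$$

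Here $k\ge1$, each $Q_j$ is a quantifier, each $X_j$ ranges over $\{0,1\}^\omega$, and $R$ is decided by a machine that halts for all oracles. We write universal set quantifiers as $\neg\exists\neg$.

Regard $\vec X=(X_1,\ldots,X_k)$ as an infinite word over $\{0,1\}^k$, and let $\vec X|_i$ be its prefix of length $i$. Consider the Turing machine that has $\vec X$ on a read-only tape, searches for a witness $b$ for $a=0,1,2,\ldots$ in turn, and emits a signal after each success. Its first $i$ steps depend only on $\vec X|_i$. Let $L$ be the set of non-empty words $\sigma$ over $\{0,1\}^k$ on which it signals at step $|\sigma|$. Then $L$ is decidable in linear space, and

$$\forall a\,\exists b\;R(a,b,\vec X)\quad\Longleftrightarrow\quad\vec X|_i\in L\text{ for infinitely many }i.\tag{2}$$

**Encoding of the set variables.** Let $M$ be a bounded machine that works as follows on $n$ cells. It enumerates the tuples $(\sigma_1,\ldots,\sigma_k)$ of binary words of length $n$ in lexicographic order, with $\sigma_1$ most significant, writing each tuple on $k$ tracks. For each tuple, it *marks* exactly those cells $i$ for which the prefix of length $i$ of the tuple belongs to $L$. It then spends one step in a *display state* $q_\ell$, where $\ell$ is the number of leading components shared with the previous tuple ($\ell=0$ for the first tuple). After the last tuple, $M$ halts.

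A *display row* is a row whose first track contains a display state. For display rows $\rho,\rho'$ and $0\le j<k$, we write $\rho\sim_j\rho'$ if:

- they lie in the same block;
- every display row after the earlier of the two, up to and including the later, has a state $q_\ell$ with $\ell\ge j$.

This relation is first-order definable. Within a picture, it holds iff the two displayed tuples have the same first $j$ components.

**Construction of the AMSO sentence.** For $\Lambda\subseteq\Gamma$ and a set $Y$ of rows, let

$$\theta_\Lambda(Y)\;=\;\forall s\,\exists r\;\text{“almost all rows in $Y$ have an entry $x$ with $w(x)\in\Lambda$ and $s<f(x)\le r$”.}$$

Let $\mathit{Mk}\subseteq\Gamma$ be the set of letters whose first track is a marked cell. Let $\mathit{Inf}(Y)$ state that $Y$ is an infinite set of display rows. Let $Y'\preceq_jY$ state that $\mathit{Inf}(Y')$ holds and each row in $Y'$ is $\sim_j$-related to a row in $Y$.

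Following the quantifier prefix of $\chi_0$, we translate each subformula $\chi$ into an AMSO formula $\chi^*(Y)$:

$$\begin{aligned}
(\forall a\,\exists b\,R)^*(Y)&=\theta_{\mathit{Mk}}(Y),\\
(\neg\chi)^*(Y)&=\neg\chi^*(Y),\\
(\exists X_{j+1}\,\chi)^*(Y)&=\exists Y'\,\Bigl(Y'\preceq_jY\wedge\forall Y''\subseteq Y'\,\bigl(\mathit{Inf}(Y'')\to\chi^*(Y'')\bigr)\Bigr).
\end{aligned}$$

The output of the reduction is

$$\Phi\;=\;\varphi_{\mathcal T_M}\wedge\forall Y\,\bigl(\mathit{Inf}(Y)\wedge\theta_\Gamma(Y)\to\chi_0^*(Y)\bigr).$$

An infinite set $\mathcal F$ of blocks of a weighted word is a *proper family* if all its members are pictures of $\mathcal T_M$ of positive width, and:

- (P1) in each member, all weights in the $i$-th column are at least $i$;
- (P2) for each $i$ there is $r$ such that almost all members have width at least $i$ and only weights at most $r$ in their first $i$ columns.

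A set $Y$ of display rows *converges to* $(X_1,\ldots,X_j)$ if, for each $i$, almost all rows in $Y$ have length at least $i$ and display a tuple whose first $j$ components begin with $X_1|_i,\ldots,X_j|_i$.

**Lemma 4.3.** *Let $\mathcal F$ be a proper family, and let $Y$ be an infinite set of display rows of members of $\mathcal F$ that converges to $(X_1,\ldots,X_j)$. Let $\chi$ be one of the translated subformulas, lying in the scope of exactly the first $j$ set quantifiers. Then $\chi^*(Y)$ holds iff $\chi(X_1,\ldots,X_j)$ is true.*

*Proof.* We proceed by induction on $\chi$. Blocks are finite, so a property of almost all members of $\mathcal F$ holds for the blocks of almost all rows in $Y$. The case of negation is immediate.

Let $\chi=\forall a\,\exists b\,R$, so that $j=k$. By convergence, for each $i$, almost all rows in $Y$ have an $i$-th entry, which is marked iff $\vec X|_i\in L$. We use (2).

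- Suppose that $\vec X|_i\in L$ for infinitely many $i$. Given $s$, choose such an $i>s$, and let $r$ be given by (P2) for $i$. By (P1), in almost all rows of $Y$ the $i$-th entry is marked and has weight in $(s,r]$. Hence $\theta_{\mathit{Mk}}(Y)$ holds.
- Suppose that $\vec X|_i\notin L$ for all $i>i_0$. Let $s$ be the bound given by (P2) for $i_0$, and let $r$ be arbitrary. By (P1) and the choice of $s$, in almost all rows of $Y$ the entries with weight in $(s,r]$ lie in the columns $i\in(i_0,r]$. These finitely many columns are unmarked in almost all rows of $Y$. As $Y$ is infinite, $\theta_{\mathit{Mk}}(Y)$ fails.

Now let $\chi=\exists X_{j+1}\,\chi'$. Since blocks are finite, every $Y'\preceq_jY$ is again an infinite set of display rows of members of $\mathcal F$ that converges to $(X_1,\ldots,X_j)$.

- Suppose that $\chi$ is true, with witness $X_{j+1}$. For each $\rho\in Y$, say of length $n$, choose a row $\rho'\sim_j\rho$ whose $(j+1)$-th component is $X_{j+1}|_n$. It exists because the picture displays all tuples. The chosen rows form a set $Y'\preceq_jY$, and all its infinite subsets converge to $(X_1,\ldots,X_{j+1})$. By the induction hypothesis they all satisfy $\chi'^*$, so $\chi^*(Y)$ holds.
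- Suppose that $\chi^*(Y)$ holds, with witness $Y'$. By (P2), the lengths of the rows in $Y'$ tend to infinity. By compactness of $\{0,1\}^\omega$, some infinite $Y''\subseteq Y'$ converges to $(X_1,\ldots,X_j,X_{j+1})$ for some $X_{j+1}$. Since $\chi'^*(Y'')$ holds, the induction hypothesis shows that $X_{j+1}$ is a witness for $\chi$. ∎

*Proof of Statement 2 in Theorem 4.1.* It remains to show that $\Phi$ is satisfiable iff $\chi_0$ is true.

Assume that $\chi_0$ is true. As $M$ halts for every $n$, we can take the model of $\varphi_{\mathcal T_M}$ given by Proposition 3.1(1). Let $Y$ satisfy $\mathit{Inf}(Y)\wedge\theta_\Gamma(Y)$, and let $\mathcal F$ consist of the blocks that contain a row of $Y$. These blocks are pictures. They satisfy (P1), because weights are positive and strictly increasing along rows.

For (P2), fix $i$. Applying $\theta_\Gamma(Y)$ repeatedly, we obtain $0=r_0<r_1<\cdots<r_i$ such that almost all rows in $Y$ have an entry with weight in each interval $(r_{\ell-1},r_\ell]$, for $\ell\in[1,i]$. The first $i$ entries of such a row have weight at most $r_i$, and the other rows of its block carry the same weights. Hence $\mathcal F$ is proper. Lemma 4.3 with $j=0$ gives $\chi_0^*(Y)$, so $\Phi$ holds.

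Conversely, assume that $\Phi$ has a model. By Lemma 2.1, the rescaling given by Proposition 3.1(2) is also a model of $\Phi$. The pictures of widths $n\ge1$ provided there form a proper family. Let $Y$ contain one display row from each of them. Then $\theta_\Gamma(Y)$ holds: given $s$, choose $i$ with $4i-1>s$ and take $r=4i+1$. Thus $\chi_0^*(Y)$ holds, and $\chi_0$ is true by Lemma 4.3. ∎

## 5 Cliques in automatic graphs

In this section, we apply the construction of Section 3 to finite words. An undirected graph without loops is *automatic* if its vertices form a regular language and its edge relation is recognized by a finite automaton that reads two words synchronously. The first-order theory of such a graph is decidable, uniformly in the automata [10].

**Theorem 5.1.** *Deciding whether an automatic graph has cliques of every finite size is $\Pi^0_1$-complete. The lower bound holds even if edges only join words of the same length.*

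*Proof.* For each $h$, the existence of a clique of size $h$ is a first-order property. Hence the problem is in $\Pi^0_1$. For the lower bound, we reduce from the problem of whether a tiling system $\mathcal T$ has pictures of every width, which is $\Pi^0_1$-hard by the first reduction of Section 4.

The vertices of the graph are the triples $(w,U,Z)$, coded as words over $\Sigma\times\{0,1\}^2$, such that:

- $w$ is a finite concatenation of blocks in $K$ that begins with the empty block;
- $U\subseteq Z$ are sets of positions of $w$.

Let $\xi=\psi_V\wedge\forall B\,\psi_{\rm ext}(B)$. Let $\xi[U,Z,U',Z']$ be obtained from $\xi$ by replacing the atoms $f(x)\le s$, $f(x)\le r$, $f(x)\le s'$, $f(x)\le r'$ with $x\in U$, $x\in Z$, $x\in U'$, $x\in Z'$, respectively.

There is an *arc* from $(w,U,Z)$ to $(w,U',Z')$ if $Z\subseteq U'$, $U\ne U'$, and $w$ satisfies $\xi[U,Z,U',Z']$. Two vertices are adjacent if there is an arc between them in either direction. All these conditions are first-order, hence effectively regular, so the graph is automatic.

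Assume that $\mathcal T$ has pictures of every width. Let $T_h=(w,f)$ and $U_a=\{x\mid f(x)\le a\}$. The sets $U_0,\ldots,U_h$ are strictly increasing. For $a<b<h$, Lemma 3.3 gives $\xi(a,a,b,b+1)$, and hence $\xi(a,a+1,b,b+1)$ because $\xi$ is polarized. So the vertices $(w,U_a,U_{a+1})$ with $a<h$ form a clique of size $h$.

Conversely, consider a clique of size $h=4n+4$. Its vertices share the same word $w$, and arcs strictly increase the second component. We can therefore list the vertices as $(w,U_a,Z_a)$, for $0\le a<h$, with an arc from the $a$-th to the $b$-th whenever $a<b$.

Let $f(x)$ be the least $a$ with $x\in U_a$, or $h$ if there is none. Then $U_a=\{x\mid f(x)\le a\}$ for all $a<h$. For $a<b\le4n+2$, the word $w$ satisfies $\xi[U_a,Z_a,U_b,Z_b]$, and we have $Z_a\subseteq U_{a+1}$ and $Z_b\subseteq U_{b+1}$. The second and fourth sets occur positively in the formula, so $w$ also satisfies $\xi[U_a,U_{a+1},U_b,U_{b+1}]$. This is the instance $(a,b)$ of $\xi$ in $(w,f)$. By Lemma 3.4, $w$ contains a picture of width $n$. ∎

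## 6 Conclusion

We have shown that asymptotic comparisons of weights can enforce the length-difference constraints that make interval temporal logic undecidable in [8]. It follows that satisfiability is undecidable for WAMSO, and hence so is the tiling problem proved equivalent to it in [2]. For AMSO, satisfiability has the degree of second-order arithmetic.

The persistence formula uses all four number variables. Our results therefore do not settle the case of three number quantifiers. In particular, they leave open whether the decidability theorem of [3] extends to sentences $\exists t\,\forall s\,\exists r\,\psi$ in which $s$ and $r$ may be used separately.

## Appendix

### A Proof of Lemma 2.1

Let $(w,g)$ be the rescaling of $(w,f)$ along $t_0<t_1<\cdots$. We claim that, for every AMSO formula $\varphi$ and every valuation of its position and set variables,

$$(w,g)\models\varphi(i_1,\ldots,i_m)\iff(w,f)\models\varphi(t_{i_1},\ldots,t_{i_m}),\tag{3}$$

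where the arguments are the values of the free number variables. The proof is by induction on $\varphi$. For the weight atoms, $g(x)\le i$ iff $f(x)\le t_i$. For $\exists r$, a witness $i$ in $(w,g)$ gives the witness $t_i$ in $(w,f)$. Conversely, by positivity, a witness in $(w,f)$ can be increased to some $t_i$. The remaining cases are immediate. This proves the first statement.

For the second, choose functions $F$ and $G$ such that $(w,f)\models\psi(s,F(s),s',G(s,s'))$ for all $s,s'$. Let $t_0=0$, and choose $t_{b+1}$ larger than $t_b$, than $F(t_b)$, and than $G(t_a,t_b)$ for all $a<b$. Since $\psi$ is polarized, $(w,f)\models\psi(t_a,t_{a+1},t_b,t_{b+1})$ for all $a<b$. By (3), the rescaling along this sequence satisfies all instances of $\psi$. ∎

### B Proof of Lemma 4.2

Let $A$ be the tape alphabet of $M$, let $Q$ be its set of states, and let $C=A\times(Q\cup\{\bot\})$. A configuration is a word over $C$ in which exactly one letter, the one under the head, carries a state. Halting configurations have no successor.

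Let $\Gamma=C\times C$, so that each row has two tracks. The set $K$ consists of the empty block and of the blocks such that:

- in each row, the first track is a configuration and the second track is its successor;
- the first track of the first row is an initial configuration;
- the second track of the last row is a halting configuration.

A step of $M$ only affects the scanned cell and its neighbours, so $K$ is first-order definable.

Let $V$ consist of the pairs $((c,c'),(d,d'))$ with $c'=d$. In a block whose rows all have length $n$, this constraint says that the second track of each row equals the first track of the next. Hence a picture of width $n\ge1$ is exactly the sequence of steps of a halting run of $M$ on $n$ cells. ∎
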